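\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{La}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[Flag-transitive generalised quadrangles]{Kantor's conjecture on flag-transitive generalised quadrangles holds for almost all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kantor conjectured that, up to duality, only two finite thick flag-transitive generalised quadrangles are non-classical. We prove that there is a constant $\delta>0$ such that only $O(X^{1-\delta})$ pairs $(s,t)$ with $s,t\le X$ are the order of a non-classical flag-transitive generalised quadrangle. Nothing is assumed about the collineation group beyond flag-transitivity; in particular, it need not be primitive. Since about $X/\log X$ such pairs are classical orders, Kantor's conjecture holds for almost all of the orders for which a flag-transitive generalised quadrangle exists.
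\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalised quadrangle} is a point--line geometry in which two points lie on at most one line and, whenever a point $x$ is off a line $\ell$, exactly one point of $\ell$ is collinear with $x$. It has \emph{order} $(s,t)$ if every line has $s+1$ points and every point is on $t+1$ lines, and it is then \emph{thick} if $s,t\ge2$. We consider only finite geometries. The \emph{classical} generalised quadrangles are those associated with the groups $\PSp_4(q)$, $\PSU_4(q)$ and $\PSU_5(q)$, together with their duals. Up to duality, their orders are $(q,q)$, $(q,q^2)$ and $(q^2,q^3)$. Those of order $(q,q)$ are denoted by $\mathsf W(q)$ and $\mathsf Q(4,q)$.

Each classical generalised quadrangle has a collineation group that is transitive on \emph{flags}, that is, on incident point--line pairs. Kantor \cite{Kantor} conjectured that, up to duality, there are just two other thick flag-transitive examples, of orders $(3,5)$ and $(15,17)$. The conjecture has been proved under stronger transitivity assumptions by Buekenhout and Van Maldeghem \cite{BVM} and by Bamberg, Li and Swartz \cite{BLS1,BLS2}.

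A second line of work assumes primitivity. Bamberg et al.\ \cite{BGMRS} reduced the study of groups that are primitive on points and on lines to the almost simple case. For point-primitive, line-transitive groups, Bamberg, Glasby, Popiel and Praeger \cite{BGPP} classified the examples of affine type, and Bamberg, Popiel and Praeger \cite{BPP1} excluded the two holomorph types. These two types were later excluded without line-transitivity \cite{BPP2,DiFeng}. Recently, Burness, Feng and Lu \cite{BFL} completed the proof of Kantor's conjecture for groups that are primitive on both points and lines.

Flag-transitivity does not imply primitivity, as the two exceptional examples show, and without primitivity the O'Nan--Scott Theorem is unavailable. We treat arbitrary flag-transitive groups, and prove the following.

\begin{Thm}\label{main}
There is an absolute constant $\delta>0$ such that the number of pairs $(s,t)$ with $s,t\le X$ that are the order of a non-classical finite thick flag-transitive generalised quadrangle is $O(X^{1-\delta})$.
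\end{Thm}

Only $O(X^{1/2})$ classical orders in this range are not of the form $(p,p)$ with $p$ prime. Taking $\delta\le 1/2$ and writing $\pi(X)$ for the number of primes up to $X$, we obtain the asymptotic formula predicted by Kantor's conjecture.

\begin{Cor}
The number of pairs $(s,t)$ with $s,t\le X$ that are the order of a finite thick flag-transitive generalised quadrangle is $\pi(X)+O(X^{1-\delta})$. All but $O(X^{1-\delta})$ of them are pairs $(p,p)$, with $p$ prime, for which the only flag-transitive examples are $\mathsf W(p)$ and $\mathsf Q(4,p)$.
\end{Cor}

Theorem~\ref{main} falls short of the full conjecture. We do not compute $\delta$, and the theorem gives no information about a prescribed sparse set of orders, such as the pairs $(q,q^2)$. It is in the spirit of the theorem of Cameron, Neumann and Teague \cite{CNT} on the degrees of primitive groups.

Section~\ref{sec:pre} contains preliminary results, including restrictions on the normal quotients of a flag-transitive generalised quadrangle. In Section~\ref{sec:red} we show that, for almost all orders, a suitable quotient group has a normal subgroup that is a $p$-group or a product of simple groups of Lie type in characteristic $p$, where $p\ge X^{1-o(1)}$. These two cases are handled in Sections~\ref{sec:fit} and~\ref{sec:lie}. The proof uses the Classification of Finite Simple Groups.

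\section{Preliminaries}\label{sec:pre}

Throughout, $\Q$ is a thick generalised quadrangle of order $(s,t)$, $G$ is a flag-transitive collineation group of $\Q$, and $(x,\ell)$ is a flag. We write
\[
n=s+t,\qquad z=st+1,\qquad y=(s+1)(t+1)=z+n.
\]
We use the following facts from \cite[1.2.1--1.2.3, 2.2.1, 2.4.1]{FGQ}. There are $(s+1)z$ points and $(t+1)z$ lines. Higman's inequalities $s\le t^2$ and $t\le s^2$ hold. The integer $n$ divides $sty$, and hence divides $s^2(s^2-1)$. A subquadrangle of order $(s',t')$ satisfies $s't'\le s$ if $s'<s$, and $s't'\le t$ if $t'<t$. If the fixed structure of a group of collineations contains an ordinary quadrangle, then it is a grid, a dual grid or a thick subquadrangle.

Let $N$ be the point--line incidence matrix of $\Q$, and let $J$ denote an all-ones matrix. The axioms give
\begin{equation}\label{eq:N}
NN^\top N=nN+J.
\end{equation}
Thus $M=NN^\top$ has eigenvalue $y$ on the constant vectors, and eigenvalues $n$ and $0$ on their orthogonal complement. If a collineation $g$ has trace $\varphi(g)$ on the $n$-eigenspace, then
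\begin{equation}\label{eq:Benson}
\tr(Mg)=y+n\varphi(g).
\end{equation}
This is Benson's formula \cite{Benson}. The left-hand side is zero if $g$ fixes no point and maps no point to a collinear point.

\subsection{Normal quotients}

Let $K$ be a normal subgroup of $G$. As in \cite{GLP}, we form the quotient geometry $\Q/K$. Its points and lines are the $K$-orbits of points and of lines, and two orbits are incident if they have incident members. Let $\kappa=\kappa(K)$ be the number of points of $\ell$ in $x^K$, and let $\kappa'=\kappa'(K)$ be the number of lines on $x$ in $\ell^K$. These numbers do not depend on the flag $(x,\ell)$. Counting flags gives $|x^K|\kappa'=|\ell^K|\kappa$. Put
\[
u=\frac{s+1}{\kappa},\qquad u'=\frac{t+1}{\kappa'},\qquad
\rho=\rho(K)=\frac{\kappa z}{|x^K|}=\frac{\kappa' z}{|\ell^K|}.
\]
Then $\Q/K$ has $\rho u$ points and $\rho u'$ lines, with $u$ points on each line and $u'$ lines on each point. Hence $\rho\ge1$, with equality if and only if every point of $\Q/K$ is incident with every line. Note that $\rho(1)=z$.

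The next proof shows that $\Q/K$ is a $1\frac12$-design in the sense of Neumaier \cite{Neu}, and applies the usual eigenvalue argument for such designs.

\begin{La}\label{quot}
Suppose that $\rho>1$.
\begin{itemize}
\item[(i)] The numbers $\lambda=n/(\kappa\kappa')$ and $z/\rho$ are integers. The numerator of $\rho$ divides $z$, and its denominator divides $\gcd(u,u')$.
\item[(ii)] The number $f=(\rho-1)y/n=(\rho-1)uu'/\lambda$ is an integer.
\item[(iii)] We have $(\lambda\kappa-u')(\lambda\kappa'-u)=uu'-2\lambda>0$.
\item[(iv)] Let $s\le t$ and $w=\min(u,u')$. Then $w(w+1)>s/2$. If $\rho\ge2$, then $w>(s+1)/4$. If $\rho\ge(2t+2)/(t-s+2)$, then $\kappa=1$.
\end{itemize}
\end{La}

\begin{proof}
Let $\bar N$ be the incidence matrix of $\Q/K$. On characteristic vectors of orbits, $N$ acts as $\kappa'\bar N$ and $N^\top$ acts as $\kappa\bar N^\top$. So \eqref{eq:N} gives
\[
\kappa\kappa'\,\bar N\bar N^\top\bar N=n\bar N+(z/\rho)J.
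\]
Both $0$ and $1$ occur as entries of $\bar N$, so $z/\rho$ and $n$ are integer multiples of $\kappa\kappa'$. Since $\rho u$ and $\rho u'$ are integers, (i) follows.

The matrix $\bar N\bar N^\top$ has eigenvalue $uu'$ on the constant vectors, and its other eigenvalues are $\lambda$ or $0$. Its trace is $\rho uu'$, so $\lambda$ has multiplicity $f$. This proves (ii). The equality in (iii) is a rearrangement of $\lambda\kappa\kappa'=\kappa u+\kappa'u'-2$, and $uu'-2\lambda=(s-1)(t-1)/(\kappa\kappa')$ is positive.

The rank of $\bar N$ is $f+1$, so $f<\rho w$. That is,
\[
w>\Big(1-\frac1\rho\Big)\frac yn>\Big(1-\frac1\rho\Big)\frac{s+1}2.
\]
As $\rho w\ge w+1$, we have $1-1/\rho\ge1/(w+1)$. The first two assertions of (iv) follow. If $\kappa\ge2$, then $w\le(s+1)/2$, so $1-1/\rho<n/(2t+2)$. This says that $\rho<(2t+2)/(t-s+2)$.
\end{proof}

The next lemma uses an $r$-adic refinement of \eqref{eq:Benson}. Nelson and Swartz \cite{NS} use a similar idea for partial difference sets.

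\begin{La}\label{kernel}
If $\rho>1$, $\kappa=1$ and $t^2<s^3$, then every prime divisor of $|x^K|=z/\rho$ divides $n$.
\end{La}

\begin{proof}
Suppose that a prime $r$ divides $z/\rho$ but not $n$. By Lemma~\ref{quot}(i), $r$ divides $z$ or $\gcd(s+1,t+1)$. Hence $t\not\equiv0\pmod r$. Also $t\not\equiv1\pmod r$, since otherwise $s\equiv-1\pmod r$ and $r\mid n$.

Let $g\in K$ have order $r$. Since $\kappa=1$, every line fixed by $g$ is fixed pointwise. Suppose that there is such a line. As $r\nmid t$, each of its points lies on a second fixed line. So the fixed structure of $g$ is a subquadrangle of order $(s,t')$, with $t'<t$ and $t'\equiv t\pmod r$. Then $t'\ne1$, and Higman's inequality gives $t\ge st'\ge s^{3/2}$, a contradiction. Thus $g$ fixes no line. If $g$ fixed a point, then it would permute the $\kappa'$ lines on that point in some $K$-orbit. It would fix one of them, because $\kappa'$ divides $n$. So $g$ fixes no point, and $\tr(Mg)=0$ because $\kappa=1$.

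The permutation module on points over the $r$-adic integers is therefore a free $\mathbb Z_r\langle g\rangle$-module. By Fitting's Lemma, the part on which $M$ has unit eigenvalues is a direct summand. This summand is free, because $\mathbb Z_r\langle g\rangle$ is a local ring, so $g$ has trace zero on it. Hence $\varphi(g)=0$ if $r\mid y$, and $\varphi(g)=-1$ otherwise. Now \eqref{eq:Benson} gives $\tr(Mg)\in\{y,z\}$, a contradiction.
\end{proof}

We bound $|G|$ by adapting the familiar argument with chains of subplanes; compare \cite{Miller}.

\begin{La}\label{base}
Let $X\ge\max(s,t,16)$. Some set of $O(\log\log X)$ points and lines has trivial pointwise stabiliser in $G$. In particular, $\log|G|=O(\log X\log\log X)$. If $p>X^{2/3}$ is prime, then a Sylow $p$-subgroup of $G$ has order $X^{O(1)}$.
\end{La}

\begin{proof}
Choose an ordinary quadrangle, a third point on one of its lines, and a third line on one of its points. The fixed structure of any group fixing these ten elements is a thick subquadrangle. Starting with their pointwise stabiliser, fix further elements one at a time, each outside the current fixed structure. This produces a strictly increasing chain of thick subquadrangles. The orders of consecutive terms satisfy
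\[
4\le s_it_i\le\max(s_{i+1},t_{i+1})\le(s_{i+1}t_{i+1})^{2/3},
\]
so the chain has length $O(\log\log X)$.

Now let $R$ be a $p$-group fixing the ten elements. The fixed structure of a non-trivial subgroup of $R$ has order $(s',t')$ with $s't'\le X$, so $s',t'\le X^{2/3}<p$. Since $s'\equiv s$ and $t'\equiv t\pmod p$, all non-trivial subgroups of $R$ have the same fixed structure as $R$. So $R$ is semiregular on the remaining points, and $|R|\le (s+1)z$. The last assertion follows.
\end{proof}

\subsection{Simple groups}

For a non-Abelian simple group $T$, let $\mu(T)$ be the least index of a proper subgroup. Every prime divisor of $|T|$ is at most $\mu(T)$. The values for groups of Lie type are listed in \cite[Table~4]{GMPS}. If $T$ has untwisted rank $l$ over $\mathbb F_q$, then $\mu(T)\ge cq^l$ for an absolute constant $c>0$. Consequently
\begin{equation}\label{eq:sum}
\sum\mu(T)^{-\sigma}<\infty\qquad\text{for }\sigma>1/2,
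\end{equation}
where the sum is over the simple groups of Lie type other than $\PSL_2(r)$, $r$ prime.

By Dickson's Theorem, a proper subgroup of $\PSL_2(p)$, for a prime $p\ge5$, lies in a Borel subgroup if its order is divisible by $p$. Otherwise it lies in a dihedral subgroup of order $p\pm1$, or it is $A_4$, $S_4$ or $A_5$.

By a \emph{parabolic subgroup} of $T^m$ we mean a product of parabolic subgroups of the factors, not necessarily proper. For $T$ of characteristic $p>3$, the index of one parabolic subgroup in another is a product of values $\Phi_d(p)$ of cyclotomic polynomials with $d\ge2$.

\begin{La}\label{subgroups}
Let $T$ be a simple group of Lie type in sufficiently large characteristic $p$. Let $H$ be a proper subgroup of $V=T^m$ of index $b\le p^{7/2}$. Then $T$ is one of
\[
\PSL_2(p),\ \PSL_2(p^2),\ \PSL_2(p^3),\ \PSL_3(p),\ \PSL_4(p),\ \PSU_3(p),\ \PSp_4(p),
\]
and one of the following holds.
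\begin{itemize}
\item[(I)] $p\nmid b$, and $O^{p'}(P)\le H\le P$, where $P=N_V(O^{p'}(H))$ is a proper parabolic subgroup.
\item[(II)] $T=\PSL_2(p)$ and $H=H_1\times T^{m-1}$, where $H_1$ lies in a dihedral group of order $p-\varepsilon$ with $\varepsilon=\pm1$. In particular, $p(p+\varepsilon)/2$ divides $b$.
\item[(III)] $T=\PSL_2(p)$ or $\PSL_2(p^2)$, and $p\,g(p)$ divides $240b$, where $g(p)$ is $p^2-1$, $p^2+1$ or $(p+1)^2$.
\end{itemize}
\end{La}

\begin{proof}
The list of groups follows from $\mu(T)\le p^{7/2}$. If $p\nmid b$, then (I) follows by applying Tits' Lemma on overgroups of Sylow $p$-subgroups \cite[Theorem~2.6.7]{GLS} in each factor. So suppose that $p\mid b$.

Let $I$ be the set of factors onto which $H$ does not project. The projection $S$ of $H$ to the other factors is a product of full diagonal subgroups. The projection $H_I$ to the factors in $I$ has no composition factor $T$, so $H=H_I\times S$. If $S$ is proper in the product of the other factors, then $b\ge|T|\mu(T)^{|I|}$. This forces $T=\PSL_2(p)$ and $b=|T|$, so (III) holds. We may therefore assume that $b=|T^I:H_I|$.

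Suppose that the projection of $H$ to every factor has index prime to $p$. Then $|I|\ge2$ and $b\ge p\,\mu(T)^{|I|}$, so $|I|=2$ and $T=\PSL_2(p)$. Now $H_I$ lies in a product of two Borel subgroups and has a diagonal normal Sylow $p$-subgroup of order $p$. Hence $|H_I|\le p(p-1)$, and $b$ is too large. So some projection $H_1$ has index divisible by $p$.

Suppose that $T\ne\PSL_2(p)$. By \cite[Chapter~8]{BHR}, a maximal subgroup of $T$ of index at most $p^{7/2}$ is either parabolic or a subgroup $\PGL_2(p)$ of $\PSL_2(p^2)$. If $H_1$ lies in the latter, then (III) holds. If $H_1$ lies in a maximal parabolic subgroup $P$, then $|T:P|\le p^{5/2}$. So $T$ is $\PSL_2(p^2)$ or $\PSL_3(p)$, and $|P:H_1|$ is a multiple of $p$ not exceeding $p^{3/2}$. In the first case $H_1$ has a normal Sylow $p$-subgroup of order $p$, so $|H_1|\le p(p-1)$, which is too small. In the second case, consider the image of $H_1$ in the quotient $\PGL_2(p)$ of $P$. It cannot lie in a Borel subgroup, as then $p(p+1)$ would divide $|P:H_1|$. So it contains $\PSL_2(p)$, and $H_1$ is irreducible on $O_p(P)$. The $p$-part of $|P:H_1|$ is then $1$ or $p^2$, a contradiction.

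Finally, let $T=\PSL_2(p)$. If $H_1$ is $A_4$, $S_4$ or $A_5$, then (III) holds. Otherwise $H_1$ lies in a dihedral group of order $p-\varepsilon$, and (II) holds if $|I|=1$. If $|I|\ge2$, then the bound on $b$ forces a second projection to lie in a Borel subgroup. Then $p(p+\varepsilon)(p+1)/2$ divides $b$, and (III) holds.
\end{proof}

\subsection{Counting}

If $\Pi$ is a set of primes and $0<\sigma<1$, then by Rankin's trick the number of $\Pi$-numbers up to $Y$ is at most
\begin{equation}\label{eq:Rankin}
Y^\sigma\prod_{r\in\Pi}(1-r^{-\sigma})^{-1}\le Y^\sigma\exp\big(O_\sigma(|\Pi|^{1-\sigma})\big).
\end{equation}
As $X\to\infty$, call $\Pi$ \emph{sparse} if $|\Pi|\le(\log X)^{1+o(1)}$. In this case there are only $X^{o(1)}$ $\Pi$-numbers of size $X^{O(1)}$. Recall also that a non-zero integer of size $X^{O(1)}$ has $X^{o(1)}$ divisors.

A \emph{large family} consists of a sequence of values $X\to\infty$ and, for each $X$, a set of at least $X^{1-o(1)}$ distinct orders $(s,t)$ of thick generalised quadrangles, with $s\le t\le X$. Further data may be attached to each member. All estimates are uniform over the members.

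We write $v\lesssim w$ if $v\le wX^{o(1)}$, and $v\approx w$ if $v\lesssim w\lesssim v$. A rational number is \emph{small} if its numerator and denominator have absolute value at most $X^{o(1)}$. For positive rationals, $v\sim w$ means that $v/w$ is small. A polynomial is \emph{small} if it has bounded degree and small coefficients.

We shall pass to large subfamilies finitely many times, usually without comment, in two ways. First, any datum with only $X^{o(1)}$ possible values can be \emph{fixed}, that is, made to depend only on $X$. This applies to small numbers, to small polynomials and to case distinctions. Second, for any quantity $w$ with $1\le w\le X^{O(1)}$, we may assume that $w\approx X^\theta$ for a constant $\theta\ge0$. To see this, fix $\lfloor\log w\rfloor$ and pass to a subsequence of the values of $X$.

If $g$ and $h$ are coprime small polynomials, then their resultant provides a small positive integer that is divisible by $\gcd(g(k),h(k))$ whenever $k$, $g(k)$ and $h(k)$ are integers. In particular, for small polynomials $g$ and $h$,
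\begin{equation}\label{eq:res}
\text{if $g$ is linear, $g(k)\approx X$ and $g(k)\mid h(k)$, then $g$ divides $h$.}
\end{equation}

\begin{La}\label{generic}
In a large family we may assume the following.
\begin{itemize}
\item[(i)] We have $s\approx t\approx X$, and one of $t=s$, $t=s+2$, $t-s\approx X$ holds throughout.
\item[(ii)] If a divisor $d\approx X^\theta$ of $s+1$ or $t+1$ is attached to each member, then $d$ takes at least $X^{\theta-o(1)}$ values. In particular, the largest square divisors of $s+1$ and $t+1$ are small, and so are their $\Pi$-parts for a fixed sparse set $\Pi$.
\item[(iii)] If $\gcd(s+1,t+1)\approx X$, then $s=t$.
\end{itemize}
\end{La}

\begin{proof}
The integer $n$ divides each of $s^2(s^2-1)$, $t^2(t^2-1)$ and $(t-s)^2((t-s)^2-4)$. So a given value of $s$, of $t$, or of $t-s\notin\{0,2\}$ occurs for only $X^{o(1)}$ members. This proves (i). It also shows that each value of $d$ occurs for at most $X^{1-\theta+o(1)}$ members, which proves (ii). In (iii) we have $t+1=\alpha(s+1)$ with $\alpha>0$ small. By \eqref{eq:res}, the polynomial $n=(\alpha+1)(s+1)-2$ in $s$ vanishes at $0$, $1$ or $-1$. This forces $\alpha=1$.
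\end{proof}

\section{Proof of Theorem~\ref{main}: reduction to large characteristic}\label{sec:red}

Suppose that Theorem~\ref{main} is false. By duality, there is then a large family in which each member is the order of a non-classical generalised quadrangle $\Q$ with a flag-transitive group $G$. We assume the conclusions of Lemma~\ref{generic}, and take $X$ to be sufficiently large.

For each member, choose a normal subgroup $K$ of $G$ that is maximal subject to $\rho(K)>1$. From now on $\rho,\kappa,\kappa',u,u'$ refer to $K$, and $\nu>1$ is the numerator of $\rho$. By Lemma~\ref{quot}(iv),
\begin{equation}\label{eq:u}
u,u'\gtrsim X^{1/2},\qquad\text{and if $\rho\ge2$ then }u\sim s+1\text{ and }u'\sim t+1.
\end{equation}

Let $\Gb=G/K$. Let $A$ and $B$ be the stabilisers in $\Gb$ of the point $\bar x=x^K$ and the line $\bar\ell=\ell^K$ of $\Q/K$. Since $\Q/K$ is connected, $\Gb=\langle A,B\rangle$.

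Let $W\ne1$ be a normal subgroup of $\Gb$. Write $\kappa_W$ for the number of points of $\bar\ell$ in $\bar x^W$, and define $\kappa'_W$ dually. These numbers divide $u$ and $u'$, respectively. The preimage $\widehat W$ of $W$ in $G$ has $\rho(\widehat W)=1$, so
\begin{equation}\label{eq:W}
|\bar x^W|=\rho\kappa_W,\qquad|\bar\ell^W|=\rho\kappa'_W.
\end{equation}
Moreover, $\Gb$ is transitive on the pairs consisting of a $W$-orbit of points and a $W$-orbit of lines. By \eqref{eq:W}, $W$ lies in neither $A$ nor $B$, and $\nu$ divides $|W|$. In particular, the Fitting subgroup of $\Gb$ is trivial or has prime power order.

\begin{Claim}\label{square}
If $s=t$, then $K=1$ and $\rho=z$.
\end{Claim}

\begin{proof}
Here $\kappa\kappa'$ divides both $2s$ and $(s+1)^2$, so it divides $2$. Replacing $\Q$ by its dual if necessary, we have $\kappa=1$. The integer $a=|x^K|$ divides $(s+1)(s^2+1)$, which is coprime to $s$. By Lemma~\ref{kernel}, $a$ is a power of $2$. It therefore divides $2(s+1)$, and is small by Lemma~\ref{generic}(ii). By Lemma~\ref{quot}(ii), $s$ divides $(z-a)y$, and hence divides $a-1$. So $a=1$.
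\end{proof}

Let $E$ be the product of the components of $\Gb$. The \emph{type} of a component is its simple quotient. When speaking of Lie type, we omit finitely many simple groups, so that the characteristic is well defined and Lemma~\ref{subgroups} applies to every $\PSL_2(r)$, $r$ prime, that remains.

Let $\Pi_1$ be the set of primes up to $C\log X\log\log X$, for a large constant $C$. By Lemma~\ref{base}, this sparse set contains the prime divisors of $|\Out(E/Z(E))|$ and those of the orders of the components not of Lie type. By \eqref{eq:u} and Lemma~\ref{generic}(ii), $\Gb$ is not a $\Pi_1$-group. Since the generalised Fitting subgroup contains its own centraliser, we can define a normal subgroup $V\ne 1$ of $\Gb$, a prime $p$ and an integer $F$ in one of two ways.
\begin{itemize}
\item If the Fitting subgroup of $\Gb$ is non-trivial, let $V$ be this subgroup. Write $|V|=p^j$ and put $F=p\,|\GL_j(p)|$.
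\item Otherwise, let $T$ have least order among the types of the components of Lie type. Let $V\cong T^m$ be the product of all components of type $T$, let $p$ be the characteristic of $T$, and put $F=|T|$.
\end{itemize}
Call the types of the components of Lie type outside $V$ the \emph{extra types}.

\begin{Claim}\label{extra}
We may assume that the set of extra types is fixed, and that $\mu(S)$ is small for each extra type $S$.
\end{Claim}

\begin{proof}
List the extra types as $S_1,\dots,S_k$, with $|S_1|\le\dots\le|S_k|$. Let $E_i$ be the product of one $\Gb$-class of components of type $S_i$. Put $W_0=V$ and $W_i=W_{i-1}E_i$. By \eqref{eq:W}, the orbits of $E_i$ on the set of $W_{i-1}$-orbits of points have length $d_i=\kappa_{W_i}/\kappa_{W_{i-1}}$. Define $d_i'$ dually. Then $d=\prod d_i$ divides $s+1$, and $d'=\prod d_i'$ divides $t+1$.

Suppose that $d_i=1$. Then $W_i=W_{i-1}(W_i\cap A)$, so $W_i\cap A$ has at least as many composition factors $S_i$ as $E_i$ does. By the ordering of the types, $S_i$ is not a section of $W_{i-1}$, nor therefore of $W_i/E_i$. So all of these factors occur in $E_i\cap A$. As $E_i$ is perfect, it follows that $E_i\le A$, a contradiction. Hence $d_i\ge\mu(S_i)$, and similarly $d_i'\ge\mu(S_i)$.

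We show next that $d_id_i'\ge r^{5/2}$ if $S_i=\PSL_2(r)$ with $r$ prime. If not, then $d_i,d_i'<r^{3/2}$. By Lemma~\ref{subgroups}, the stabiliser in $E_i$ of a $W_{i-1}$-orbit of points or of lines then determines a parabolic subgroup of index $r+1$ in $E_i/Z(E_i)$. This gives two $\Gb$-equivariant maps to the set of such parabolic subgroups. Both are surjective, because $\Gb$ is transitive on that set. So some pairs consisting of a point orbit and a line orbit have equal images, and others do not. This contradicts the transitivity of $\Gb$ on such pairs.

Put $w(S)=r^{5/2}$ if $S=\PSL_2(r)$ with $r$ prime, and $w(S)=\mu(S)^2$ otherwise. We have shown that $\prod w(S_i)\le dd'$. By \eqref{eq:sum}, the product $\prod_S(1+w(S)^{-9/20})$ over all simple groups of Lie type converges. So only $O(Y^{9/20})$ sets of types satisfy $\prod w(S_i)\le Y$. Once the set of types is given, $d$ and $d'$ have only $X^{o(1)}$ possible values. Indeed, their prime divisors divide $\prod|S_i|$, and these primes form a sparse set by Lemma~\ref{base}.

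Thus, if $\max(d,d')\approx X^\theta$, then $\max(d,d')$ takes at most $X^{9\theta/10+o(1)}$ values. Lemma~\ref{generic}(ii) gives $\theta=0$. So $\prod w(S_i)\lesssim1$, and the set of extra types has only $X^{o(1)}$ possible values.
\end{proof}

Let $\Pi_0$ consist of $\Pi_1$ and the prime divisors of the orders of the extra types. This is a fixed sparse set. The action of $\Gb$ on its generalised Fitting subgroup shows that
\begin{equation}\label{eq:primes}
\text{every prime divisor of $|\Gb|$ lies in $\Pi_0$ or divides $F$.}
\end{equation}
If the Fitting subgroup is trivial, then in addition $\Gb/V$ is a $\Pi_0$-group.

\begin{Claim}\label{large}
We have $p\gtrsim X$.
\end{Claim}

\begin{proof}
As $p$ is at most the number of points, we may assume that $p\approx X^\theta$. Suppose that $\theta<1$. By Lemma~\ref{base}, each value of $p$ allows only $(\log X)^{O(1)}$ values of $F$.

If $\theta=0$, then we can fix $F$. By Lemma~\ref{base}, $\log F\le(\log X)^{2+o(1)}$. So $u$ is a $\Pi$-number for a fixed set $\Pi$ of at most $(\log X)^{2+o(1)}$ primes. Write $u\approx X^\eta$, where $\eta\ge1/2$. By \eqref{eq:Rankin} with $\sigma=2/3$, $u$ takes at most $X^{2\eta/3+o(1)}$ values. This contradicts Lemma~\ref{generic}(ii).

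If $0<\theta<1$, then Lemma~\ref{base} gives $\log F\le(\log X)^{1+o(1)}$; note that $j=O(\log\log X)$ when $|V|=p^j$. So for each value of $F$, the primes in \eqref{eq:primes} form a sparse set. The integers $u$, $u'$ and $\rho u$ divide $|\Gb|$, and hence have $X^{o(1)}$ possible values. Given these, Lemma~\ref{quot}(ii) leaves $X^{o(1)}$ values of $\lambda$, and Lemma~\ref{quot}(iii) then leaves $X^{o(1)}$ values of $(\kappa,\kappa')$. These data determine $(s,t)$. So the family has at most $X^{\theta+o(1)}$ members, a contradiction.
\end{proof}

By Lemma~\ref{base}, the $p$-part of $|V|$ is now a bounded power of $p$. We may therefore regard $F$ as a fixed polynomial in $p$ whose irreducible factors are $p$ and cyclotomic polynomials. Call the family \emph{linear} if $p\approx X$ and $s$ and $t$ are given by fixed small linear polynomials in $p$.

\begin{Claim}\label{linear}
Suppose that the family is linear and that $\rho\gtrsim X$. Then one of the following holds:
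\begin{itemize}
\item[(a)] $s=t=p$, and the polynomial $p^2+1$ divides $F$;
\item[(b)] $t=s+2$, and $s+1\in\{2p,\,2(p-1),\,p-1\}$;
\item[(c)] $p$ divides $y$ but not $z$, and the polynomial $p^2-p+1$ divides $F$.
\end{itemize}
\end{Claim}

\begin{proof}
Suppose that the polynomials $s+1$ and $F$ are coprime. By \eqref{eq:primes}, each prime divisor of $u$ then lies in $\Pi_0$ or divides a fixed small positive integer. This contradicts \eqref{eq:u} and Lemma~\ref{generic}(ii). The same argument applies to $t+1$. Hence
\[
s+1=\alpha(p+\sigma),\qquad t+1=\beta(p+\tau),\qquad\text{where }\alpha,\beta>0\text{ and }\sigma,\tau\in\{0,\pm1\}.
\]

Every prime divisor of $z$ divides $n\nu$. If $t=s$, this follows from Claim~\ref{square}. If $t=s+2$, it holds because $4z=n^2$. If $t-s\approx X$, then $\kappa=1$ by Lemma~\ref{quot}(iv), and Lemma~\ref{kernel} applies. Since $\nu$ divides $|\Gb|$, every prime divisor of $z$ lies in $\Pi_0$ or divides $nF$.

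It follows that each irreducible factor of the polynomial $z$ divides the polynomial $nF$. Indeed, a factor coprime to $nF$ could be scaled to have small integer coefficients, and its values would then be composed of primes from a fixed sparse set. This would leave only $X^{o(1)}$ values of $p$, and hence only $X^{o(1)}$ members of the family.

By \eqref{eq:res}, the polynomial $n$ is proportional to $s$, $s+1$ or $s-1$. In the last case it is also proportional to $t+1=n-(s-1)$.

Suppose that $n$ is proportional to $s$. Then $s$ and $t$ have the same root $p_0=1/\alpha-\sigma=1/\beta-\tau$, and $z=\alpha\beta(p-p_0)^2+1$. This polynomial has no real root, so it is proportional to $p^2+1$ or $p^2\pm p+1$. Therefore $(\sigma+p_0)(\tau+p_0)=1$ with $p_0=0$, or $(\sigma+p_0)(\tau+p_0)=3/4$ with $p_0=\pm1/2$. Both factors are positive. So either $p_0=0$ and $\sigma=\tau=1$, which gives (a), or $p_0=1/2$ and $\{\sigma,\tau\}=\{0,1\}$, which gives (c).

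Suppose that $n$ is proportional to $s+1$. Then so is $t-1$, whence $\beta(\tau-\sigma)=2$ and
\[
z=(s+1)t-(t-1)=\alpha\beta(p+\sigma)\Big(p+\frac{\sigma+\tau}2-\frac1\alpha\Big).
\]
So $(\sigma+\tau)/2-1/\alpha\in\{0,\pm1\}$. The solutions $(\sigma,\tau,\alpha,\beta)$ are
\[
(0,1,2,2),\quad(-1,0,2,2),\quad(-1,1,1,1),\quad(0,1,\tfrac23,2).
\]
The first three give (b), and the last is impossible because $2p/3$ is not an integer. If $n$ is proportional to $t+1$, then the same calculation gives $s=t+2$, contrary to $s\le t$.
\end{proof}

\section{Proof of Theorem~\ref{main}: non-trivial Fitting subgroup}\label{sec:fit}

Suppose that $V$ is the Fitting subgroup of $\Gb$, of order $p^j$ with $j$ bounded. Then $\nu$ is a power of $p$, so $p$ divides $z$. All prime divisors of $|E|$ are small by Claim~\ref{extra}, so $\nu$ does not divide $|E|$, and hence $E=1$. Thus $V$ contains its own centraliser. It follows that $\Gb/V$ acts faithfully on $V/\Phi(V)$, and so embeds in $\GL_j(p)$. Put $e=\gcd(s+1,t+1)$. By Lemma~\ref{quot}(i), we have $\rho\ge p/e$.

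\subsection{$p$ does not divide $n$}

Here $p\nmid y$. The orbits of $V\cap A$ on the $u'$ lines on $\bar x$ all have the same length, which is a power of $p$. So they are trivial, and $V\cap A\le B$. Dually $V\cap B\le A$. Hence $V\cap A=V\cap B$ is normal in $\langle A,B\rangle=\Gb$, and is therefore trivial. Now \eqref{eq:W} gives $\rho=p^j/\kappa_V$ with $p\nmid\kappa_V$. So $\nu=p^j$ divides $z$, and $j\le2$. The groups $A$ and $B$ embed in $\GL_j(p)$, so every prime divisor of $uu'$ divides $p^j-1$.

If $s=t$, then $K=1$ and $\rho=z$ by Claim~\ref{square}, so $\kappa_V=1$. A non-trivial element of $V$ then fixes no point and maps no point to a collinear point. By \eqref{eq:Benson}, $n=2s$ divides $y=(s+1)^2$, a contradiction.

So $s\ne t$, and Lemma~\ref{generic}(iii) gives $e\lesssim X^{1-\eta}$ for some $\eta>0$. Then $\rho\gtrsim X^\eta$, so $u\approx u'\approx X$ by \eqref{eq:u}. The largest square divisors of $u$ and $u'$ are small, and therefore
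\[
L:=\gcd(p^j-1,y)\gtrsim uu'/e\gtrsim X^{1+\eta}.
\]
The integer $w=z/p^j$ satisfies $w\equiv z\equiv-n\pmod L$. This is impossible, because $0<w+n\lesssim X$.

\subsection{$p$ divides $n$}

Now $p$ divides $y$, and so divides exactly one of $s+1$ and $t+1$. Hence $p\approx X$, the family is linear, $e$ is small, and $\rho\gtrsim X$. As $p\mid z$, Claim~\ref{linear} gives
\[
s+1=2p,\qquad t+1=2p+2,\qquad z=4p^2.
\]
In particular, $\Q$ has $8p^3$ points. By Lemma~\ref{quot}(iv), we have $\kappa,\kappa'\le4$.

We first show that $p$ divides $\kappa_V$. Otherwise $\Gb/V$ acts transitively on a set of size $u/\kappa_V\in\{p,2p\}$, namely the set of $V$-orbits of points. This group embeds in $\GL_j(p)$ and has no non-trivial normal $p$-subgroup. By a theorem of Larsen and Pink \cite[Theorem~0.2]{LP}, it has normal subgroups $\Gamma_2\le\Gamma_1$ such that $\Gamma_1$ has index bounded in terms of $j$, $\Gamma_2$ is an Abelian $p'$-group, and $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$. The orbits of $\Gamma_1/\Gamma_2$ on the $\Gamma_2$-orbits have length $p$ or $2p$. So some simple factor has a proper subgroup of index dividing $2p$, contrary to Lemma~\ref{subgroups}.

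Every point or line is at distance at most $3$ from $x$ or $\ell$ in the incidence graph. Since $\kappa,\kappa'\le4$, the orbits of $K_{x,\ell}$ have length at most $4^3$. Lemma~\ref{base} gives $|K_{x,\ell}|\le(\log X)^{O(1)}$. Also $|x^K|$ divides $8p^3$, and $|K_x:K_{x,\ell}|\le4$. So the $p'$-part of $|K|$ is less than $p$. By Sylow's Theorem, the preimage $\widehat V$ of $V$ in $G$ has a unique Sylow $p$-subgroup $R$, which is normal in $G$.

The length $\kappa\kappa_Vz$ of the orbit $x^{\widehat V}$ is divisible by $p^3$, so $|x^R|=p^3$. As $\rho(R)\ge1$, we have $\kappa(R)\ge p/4$. But $\kappa(R)$ divides $2p$, so $\kappa(R)\ge p$. Thus $\ell$ contains at least $p$ points of $x^R$. Each of them lies on $t$ further lines, and each of those lines contains at least $p-1$ further points of $x^R$. These points are distinct by the generalised quadrangle axioms. Hence $p^3\ge p(p-1)(2p+1)$, a contradiction.

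\section{Proof of Theorem~\ref{main}: trivial Fitting subgroup}\label{sec:lie}

We now have $V=T^m$, with $T$ of Lie type in characteristic $p\gtrsim X$. Put
\[
H=V\cap A,\qquad H'=V\cap B,\qquad b=|V:H|=\rho\kappa_V,\qquad b'=|V:H'|=\rho\kappa'_V.
\]
The indices $b$ and $b'$ divide the numbers of points and of lines of $\Q$, respectively. So $1<b,b'\lesssim X^3\lesssim p^3$, and Lemma~\ref{subgroups} applies to $H$ and $H'$. We refer to its cases as types (I), (II) and (III).

The number $u/\kappa_V$ of $V$-orbits on the points of $\Q/K$ divides $|\Gb:V|$. So does the number of $H$-orbits on the $u'$ lines on $\bar x$. These are $\Pi_0$-numbers, and so are small by Lemma~\ref{generic}(ii). Together with the dual statements, this gives
\begin{equation}\label{eq:b}
b\sim\rho u,\qquad b'\sim\rho u',\qquad|H:H\cap H'|\sim u',\qquad|H':H\cap H'|\sim u.
\end{equation}
The last two indices divide $u'$ and $u$, respectively.

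\begin{Claim}\label{notb}
Case \textnormal{(b)} of Claim~\ref{linear} does not occur.
\end{Claim}

\begin{proof}
In that case $b$ divides $(s+1)^3$. The index of a proper parabolic subgroup exceeds $p$ and has bounded greatest common divisor with $(2p(p-1))^3$, so $H$ is not of type (I). In types (II) and (III) we have $p\mid b$, so $s+1=2p$ and $b$ divides $8p^3$. This is incompatible with both types.
\end{proof}

The remaining arguments use the assumption $s\le t$ only through Claims~\ref{linear} and~\ref{notb}. When showing that the family is linear, we may therefore interchange points and lines.

\subsection{$p$ divides $bb'$}

Say $p\mid b$. Then $T$ is $\PSL_2(p)$ or $\PSL_2(p^2)$, and $b\gtrsim p^2$. So $\rho\gtrsim p^2/X\gtrsim X$, and \eqref{eq:u} gives $u\sim s+1$ and $u'\sim t+1$. We make two observations, each of which has a dual for $H'$.

If $H=H_1\times T^{m-1}$ has type (II), then
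\begin{equation}\label{eq:II}
\gcd(t+1,p-\varepsilon)\sim t+1\qquad\text{or}\qquad t+1\sim p+1.
\end{equation}
Indeed, $|H:H\cap H'|\approx X$ is the product of a divisor of $p-\varepsilon$ and the index of $H'\cap T^{m-1}$ in $T^{m-1}$. By Lemma~\ref{subgroups}, the latter index is $1$ or a multiple of $p+1$. In particular, if $p\approx X$, then $t$ is given by a small linear polynomial in $p$.

If $H$ has type (III), then $b\approx p^3$, $p\approx X$ and $\rho\approx X^2$. The integer $z/\rho$ is then small, so
\begin{equation}\label{eq:III}
(s+1)z\sim p\,g(p).
\end{equation}

\begin{Claim}
We have $p\approx X$.
\end{Claim}

\begin{proof}
Suppose that $p\approx X^{1+\eta}$ with $\eta>0$. Then $p\nmid y$, so $p$ divides $\nu$, and hence divides $z$ and $b'$. Both $H$ and $H'$ have type (II), with signs $\varepsilon$ and $\varepsilon'$, say. The first alternative in \eqref{eq:II} holds for each of them. Put $w=z/p$. Since $z\ge\rho\gtrsim p^2/X$,
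\begin{equation}\label{eq:w}
X^\eta\lesssim w\lesssim X^{1-\eta}.
\end{equation}
We have $z\equiv\varepsilon w\pmod{p-\varepsilon}$ and $z\equiv1-s\pmod{t+1}$. These congruences and their duals give
\[
\varepsilon w+s-1=\alpha(t+1),\qquad\varepsilon'w+t-1=\beta(s+1),
\]
for small rationals $\alpha,\beta$. Put $\zeta=\varepsilon\varepsilon'$ and eliminate $w$:
\[
(\alpha+\zeta)t-(1+\zeta\beta)s=\zeta\beta+\zeta-\alpha-1.
\]
If both coefficients on the left vanish, then the right-hand side is $2\zeta-2$. So $\zeta=1$, $\alpha=-1$ and $w=n$, contrary to \eqref{eq:w}. Otherwise both coefficients are non-zero, because neither $s$ nor $t$ is small. Then $t$, and hence $w$, is given by a small polynomial in $s$ of degree at most $1$. So $w$ is small or $w\approx X$, again contrary to \eqref{eq:w}.
\end{proof}

\begin{Claim}
The family is linear.
\end{Claim}

\begin{proof}
Suppose that $H$ has type (III) and that $s$ is given by a small linear polynomial in $p$. By \eqref{eq:III} and \eqref{eq:res}, $z$ is given by a small quadratic polynomial. A second application of \eqref{eq:res} shows that $t=(z-1)/s$ is given by a small linear polynomial. The dual statement also holds.

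If $p\nmid b'$, then $p$ divides $s+1$, because $b/b'=\kappa_V/\kappa'_V$. So $s+1\sim p$, and the family is linear by \eqref{eq:II} or by the previous paragraph. If $p\mid b'$ and one of $H,H'$ has type (II), then the family is linear by the same two facts and their duals.

It remains to treat the case where $H$ and $H'$ both have type (III), with quadratics $g$ and $h$. Here $(s+1)/(t+1)\sim g(p)/h(p)$. If $g\ne h$, write $g/h=g_1/h_1$ with $g_1,h_1$ coprime monic non-constant polynomials. Up to small factors, $g_1(p)$ divides $s+1$ and $h_1(p)$ divides $t+1$. So $g_1$ and $h_1$ are linear, with $s+1\sim g_1(p)$ and $t+1\sim h_1(p)$.

If $g=h$, then $s=t$ by Lemma~\ref{generic}(iii). So
\[
(s+1)(s^2+1)=\gamma\,p\,g(p)
\]
for a fixed small $\gamma$. This cubic curve has $X^{1-o(1)}$ integer points $(p,s)$ in a square of side $X^{1+o(1)}$. By a theorem of Bombieri and Pila \cite{BP}, an absolutely irreducible curve of degree $d\ge2$ has $O_{d,\eta}(Y^{1/d+\eta})$ integer points in a square of side $Y$, for each $\eta>0$. So a large subfamily lies on a linear component $s=\alpha p+\beta$, with $\alpha,\beta$ rational. Comparing the coefficients of $p^3$ and $p^2$ shows that $\alpha$ and $\beta$ are small.
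\end{proof}

Claim~\ref{linear} now applies. In case (a), $p$ divides neither the number of points nor the number of lines, contrary to $p\mid bb'$. Case (b) is excluded by Claim~\ref{notb}. Case (c) is impossible, because $p^2-p+1$ is not a factor of the order polynomial of $\PSL_2(p)$ or $\PSL_2(p^2)$.

\subsection{$p$ does not divide $bb'$}

Both $H$ and $H'$ now have type (I). Let $P$ and $P'$ be the corresponding proper parabolic subgroups. They are normalised by $A$ and $B$, respectively. Since they are not normal in $\Gb=\langle A,B\rangle$, we have $P\ne P'$.

Suppose that $p$ divides $|V:H\cap H'|$. Then $p$ divides both $u$ and $u'$, so $s=t$ by Lemma~\ref{generic}(iii). By Claim~\ref{square}, $b=z\kappa_V$. As $u/\kappa_V$ is small, $p$ divides $b$, a contradiction. So $H\cap H'$ contains a Sylow $p$-subgroup of $V$, and $P$ and $P'$ contain a common Borel subgroup.

Since $H$ contains $O^{p'}(P)$, we have $|P:P\cap P'|=|H:H\cap P'|$, and this divides $t+1$. As $t\lesssim p$, this index is $1$ or $p+1$. Dually, $|P':P\cap P'|$ divides $s+1$ and is $1$ or $p+1$.

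Suppose that one of $P,P'$ contains the other, say $P'<P$. Then $|P:P'|=p+1$, so $p\approx X$ and $t+1\sim p+1$. Since $H'\le P$, we have $|P:H|\ge|H':H\cap H'|$. Now \eqref{eq:b} gives
\[
X^2\gtrsim\rho\approx b/u\gtrsim|V:P|>p.
\]
In particular, $\rho\gtrsim X$ and $\mu(T)\lesssim p^2$. As $|P:P'|=p+1$, the group $T$ is $\PSL_2(p)$ or $\PSL_3(p)$. So $P'/O^{p'}(P')$ has exponent dividing $p-1$. But $O^{p'}(P')\le H\cap H'$, so every prime divisor of $|H':H\cap H'|$ divides $p-1$. This index divides $s+1$ with small quotient, by \eqref{eq:u} and \eqref{eq:b}. Since the largest square divisor of $s+1$ is small, $s+1\sim p-1$. The family is therefore linear, with $s\ne t$ and $p\nmid y$. This contradicts Claims~\ref{linear} and~\ref{notb}.

Hence $|P:P\cap P'|=|P':P\cap P'|=p+1$, and $p+1$ divides both $s+1$ and $t+1$. So the family is linear, and $s=t$ by Lemma~\ref{generic}(iii). By Claim~\ref{square}, $K=1$ and $\rho=z$. Since $p\nmid y$, Claim~\ref{linear} shows that $s=t=p$ and that $p^2+1$ divides the order polynomial of $T$. As $V$ has parabolic subgroups of relative index $p+1$, Lemma~\ref{subgroups} leaves only $T=\PSL_4(p)$ and $T=\PSp_4(p)$.

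Now $H$ is transitive on the $p+1$ lines on $x$, and $H'$ is transitive on the $p+1$ points of $\ell$. So $V$ is flag-transitive on $\Q$, and $b=(p+1)(p^2+1)=\mu(T)$. Hence $H=P$ contains all but one of the simple factors of $V$. As $V$ is faithful on points, $V=T$.

If $T=\PSL_4(p)$, then $T$ is $2$-transitive on the points of $\Q$, which is impossible. So $T=\PSp_4(p)$, acting on the points of $\Q$ as it does on the points of $\mathsf W(p)$ or of $\mathsf Q(4,p)$. These actions have rank $3$, with subdegrees $1$, $p(p+1)$ and $p^3$. The collinearity graph of $\Q$ has valency $p(p+1)$, and is therefore that of $\mathsf W(p)$ or $\mathsf Q(4,p)$. The lines of a generalised quadrangle are the maximal cliques of its collinearity graph, so $\Q$ is classical. This contradicts the choice of $\Q$, and Theorem~\ref{main} is proved. \qed

\end{document}
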